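\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal A}
\newcommand{\caG}{\mathcal G}
\newcommand{\caH}{\mathcal H}
\newcommand{\caL}{\mathcal L}
\newcommand{\caS}{\mathcal S}
\newcommand{\caV}{\mathcal V}
\newcommand{\caW}{\mathcal W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title[A short proof of the uniqueness regime]{A short proof of the uniqueness regime for weakly interacting quantum Markov dynamics}
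\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of independently relaxing quantum spins keeps a unique stationary state, exponential relaxation and exponential clustering when a weak interaction is switched on. We give a short proof of this theorem of Crawford, De Roeck and Sch\"utz. It consists of one differential inequality, valid for complex couplings, and the Schwarz lemma. No expansion and no Lieb--Robinson bound is needed. The smallness condition in the original statement lacks a factor, namely the prefactor $M$ of the single-site relaxation. We restore it, and show by an example that it is necessary up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Extended open quantum systems are commonly modelled by Markov semigroups whose generator is a sum of local terms. Without detailed balance there is in general no formula for the stationary states, and their properties must be read off from the dynamics. A first question is whether a weak interaction between independently relaxing sites can produce several phases. Crawford, De Roeck and Sch\"utz \cite{CDS} showed that it cannot: the infinite volume dynamics relaxes exponentially to a single state, and both finite size effects and correlations decay exponentially in space. Their proof organizes the Dyson series into space-time diagrams, estimates the time integrals of each diagram, and sums over diagrams.

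For classical spins there are two well-known ways to avoid diagrams. One follows the sum of the single-site oscillations of an observable \cite[Ch.~I]{L}. The other, which goes back to Holley and Stroock \cite{HS}, follows the sum of the absolute values of its Fourier coefficients.

Both have quantum versions. Oscillation seminorms were used in \cite{MZ,RW}, and more recently in \cite{BDPP,SMBB}, where they are adapted to a single-site generator satisfying detailed balance. Contraction of weighted sums of Pauli or Majorana coefficients is used in \cite{FFFRSS}, also for evolutions that are not completely positive.

The present note combines the two ideas. We sum \emph{iterated} oscillations over all sets of sites, and show in a few lines that this sum decreases in time. The estimate does not use positivity of the interacting dynamics, so it survives when the couplings are made complex. All spatial bounds then follow from the Schwarz lemma. Deducing spatial decay from analyticity is an old idea in equilibrium theory, see Penrose and Lebowitz \cite{PL} and, for quantum Gibbs states, \cite{HMS}. The outcome is Theorem~\ref{thm}, together with independence of the boundary conditions, Corollary~\ref{cor}.

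One point has to be made at the outset. As printed, \cite[Theorem~3.1]{CDS} is false, because its smallness condition does not involve the constant $M$ in \eqref{eq:decay} below. Section~\ref{sec:example} gives a counterexample. We prove the statement with $\epsilon$ replaced by $M\epsilon$ and with nothing else changed. The same example shows that a factor of order $M$ cannot be avoided.

\section{Definition of the Dynamics}

\subsubsection*{Quantum Spin System}
The setting is that of \cite{CDS}. Every site of $\bbZ^d$ carries a copy of a finite dimensional Hilbert space $\caH$. For a finite set $\Lambda\Subset\bbZ^d$, let $\caA_\Lambda$ be the algebra of operators on $\caH^{\otimes\Lambda}$, with unit $\one$ and operator norm $\norm{\cdot}$. The quasi-local algebra $\caA$ is the closure of the union of the $\caA_\Lambda$. An observable $A\in\caA_X$ is said to be supported in $X$, and we always take $X\neq\emptyset$. Distances $d(X,Y)$ and connectedness refer to the nearest neighbour graph.

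A linear map on $\caA_X$ acts on larger volumes by tensoring with the identity map $\id$, and $\norm{\cdot}_\cb$ is the supremum of the norms of these extensions. A quantum Markov semigroup (QMS) consists of unital completely positive maps. Such maps have $\cb$-norm one.

\subsubsection*{Unperturbed Product Dynamics}
At each site $x$ we are given a QMS generator $\caG(x)$ on $\caA_x$. Its eigenvalue $0$ is assumed to be simple, with spectral projection $Q_x$, and
\begin{equation}\label{eq:decay}
 \norm{\e^{t\caG(x)}(\id-Q_x)}_\cb\le M\e^{-gt},\qquad t\ge0,
\end{equation}
with $M\geq 1$ and $g>0$ independent of $x$. (The inequality $M\ge1$ is automatic if $\dim\caH>1$.) Thus $Q_x=\lim_{t\to\infty}\e^{t\caG(x)}$ has $\cb$-norm one and maps $\caA_x$ onto the multiples of $\one$. We write $\caG_\Lambda=\sum_{x\in\Lambda}\caG(x)$ and $Q_\Lambda=\prod_{x\in\Lambda}Q_x$.

\subsubsection*{The Perturbation}
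The letter $\Gamma$ always stands for a finite, non-empty, connected set. For each $\Gamma$ we are given a QMS generator $\caV(\Gamma)$ on $\caA_\Gamma$, and for some $l,\epsilon>0$,
\begin{equation}\label{eq:interaction}
 \tnorm{\caV}_l:=\sup_{x}\sum_{\Gamma\ni x}\e^{|\Gamma|/l}\norm{\caV(\Gamma)}_\cb\le\epsilon .
\end{equation}
The interacting dynamics in the volume $\Lambda$ has the generator
\begin{equation}
 \caL_\Lambda:=\caG_\Lambda+\sum_{\Gamma\subset\Lambda}\caV(\Gamma).
\end{equation}
As in \cite{CDS}, it would be enough to assume that each $\caV(\Gamma)$ annihilates $\one$ and that each $\caL_\Lambda$ generates a QMS.

\subsubsection*{Boundary Conditions}
A boundary condition is a further family of QMS generators $\caW(\Gamma)$ on $\caA_\Gamma$. We need no bound on their norms.

\section{Results}

\subsection{Open Boundary Conditions}
We write $\Lambda\nearrow\bbZ^d$ for a limit along finite volumes that eventually contain any given finite set.

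\begin{theorem}\label{thm}
Suppose that $1/l':=1/l-\log2$ is positive, and let $g'>0$ satisfy $M\epsilon<g-g'$. Put
\begin{equation}
 K=\frac{g-g'}{g-g'-M\epsilon},\qquad C=4M .
\end{equation}
Then the following holds for all $t\geq0$ and all local observables $A\in\caA_X$, $B\in\caA_Y$.
\begin{enumerate}
\item There is a unique strongly continuous QMS $\caS_t$ on $\caA$ such that, whenever $X\subset\Lambda\Subset\bbZ^d$,
\begin{equation}\label{eq:thm1}
 \norm{\e^{t\caL_\Lambda}(A)-\caS_t(A)}\le(K-1)\,\e^{-d(X,\Lambda^c)/l'}C^{|X|}\norm A .
\end{equation}
\item $\caS_t$ has exactly one stationary state $\varrho_{\bbZ^d}$, and
\begin{equation}\label{eq:thm2}
 \norm{\caS_t(A)-\varrho_{\bbZ^d}(A)\one}\le K\e^{-g't}C^{|X|}\norm A .
\end{equation}
\item Each $\e^{t\caL_\Lambda}$ relaxes to a unique stationary state $\varrho_\Lambda$, and $\varrho_\Lambda\to\varrho_{\bbZ^d}$ in the weak* sense as $\Lambda\nearrow\bbZ^d$.
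\item If $X\cap Y=\emptyset$, then
\begin{equation}\label{eq:thm4}
 \bigl|\varrho_{\bbZ^d}(AB)-\varrho_{\bbZ^d}(A)\varrho_{\bbZ^d}(B)\bigr|
 \le(K-1)\,\e^{-d(X,Y)/l'}C^{|X|+|Y|}\norm A\norm B .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:M}
In \cite[Theorem~3.1]{CDS}, the smallness condition and the constant $K$ contain $\epsilon$ in place of $M\epsilon$. The factor is lost at the end of the proof of Lemma~4.1 there. The identity $\norm{Q_x}_\cb=1$ is invoked to drop the factors $(M+1)^{|\Gamma|}$, but it does not remove the constant $M$ coming from \eqref{eq:decay}. If those factors are kept, the expansion requires smallness of the interaction with weight $(2M+2)^{|\Gamma|}\e^{|\Gamma|/l'}$. Theorem~\ref{thm} requires only the smaller weight $M2^{|\Gamma|}\e^{|\Gamma|/l'}$.
\end{remark}

\begin{remark}
One may instead keep the printed condition $\epsilon<g-g'$ and the printed $K$, and replace $\log 2$ by $\log(2M)$. This is a special case of Theorem~\ref{thm}, since $\tnorm{\caV}_{\tilde l}\le\epsilon/M$ for $1/\tilde l=1/l-\log M$.
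\end{remark}

Apart from \cite{CDS}, the closest result that we know is due to Bertini, De Sole, Posta and Presilla \cite{BDPP}. They assume that the single-site generator is self-adjoint for a faithful state, build an oscillation seminorm from its eigenvectors, and obtain existence and ergodicity from a priori bounds on the resolvent equation. Clustering is then deduced, for finite range interactions, from a Lieb--Robinson bound \cite{NVZ}.

Single-site oscillations have the merit of giving a prefactor linear in $|X|$ in the relaxation estimate, which Theorem~\ref{thm} does not claim. They are therefore the tool of choice for rapid mixing, see \cite{SMBB} and the discussion in \cite{MRSCT}. That method, however, relies on contractivity of the interacting dynamics, so it is tied to the physical couplings and leaves spatial decay to a separate argument. In the proof below a single inequality is responsible for all four statements. It needs no eigenvectors, no bound on $\norm{\caG(x)}$ and no propagation estimate.

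\subsection{Other Boundary Conditions}
For $\Lambda\subset\Lambda'\Subset\bbZ^d$ let
\begin{equation}
 \caL_{\Lambda,\Lambda'}:=\caL_{\Lambda'}+\sum_{\Gamma\subset\Lambda'\setminus\Lambda}\caW(\Gamma).
\end{equation}

\begin{corollary}\label{cor}
In the situation of Theorem~\ref{thm}, every stationary state $\sigma$ of $\e^{t\caL_{\Lambda,\Lambda'}}$ satisfies
\begin{equation}
 |\sigma(A)-\varrho_{\bbZ^d}(A)|\le3(K-1)\,\e^{-d(X,\Lambda^c)/l'}\,2^{|X|}\norm A
\end{equation}
for all $A\in\caA_X$ with $X\subset\Lambda$.
\end{corollary}

This is \cite[Corollary~3.4]{CDS}, now with the decay length $l'$ of the theorem and with constants that do not depend on $\caW$.

\subsection{Example}\label{sec:example}
\subsubsection*{The Factor $M$ Is Necessary}
This example plays no role in the proofs. Let $n\ge2$, and let $\caH$ have the orthonormal basis $|0\rangle,\dots,|n\rangle$. A stochastic matrix $p$ on $\{0,\dots,n\}$ defines the unital completely positive map
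\[
 \Phi_p(A)=\sum_{j,k}p_{kj}\,A_{jj}\,|k\rangle\langle k|,\qquad A_{jj}=\langle j|A|j\rangle .
\]
Let $p$ send $k$ to $k-1$ for $k\ge2$, send $1$ to $0$ or to $1$ with probability $1/2$ each, and fix $0$. Let $q$ send $1$ to $n$ and fix all other points. We take
\[
 \caG(x)=\Phi_p-\id,\qquad \caV(\{x\})=\lambda(\Phi_q-\id),
\]
with $\lambda>0$ and no other interaction terms. Then $Q_x(A)=A_{00}\one$. With $l=1$, condition \eqref{eq:interaction} holds for $\epsilon=2\e\lambda$.

After $m$ steps, the chain $p$ is outside $0$ with probability at most $2^{n-1-m}$, whatever its starting point. For $m\geq1$ we have
\[
 (\Phi_p^m-Q_x)(A)=\sum_k\sum_{j\ne0}(p^m)_{kj}\,(A_{jj}-A_{00})\,|k\rangle\langle k|,
\]
also when the entries $A_{jj}$ are operators. Hence $\norm{\Phi_p^m-Q_x}_\cb\le2^{n-m}$, and this is trivially true for $m=0$ as well. It follows that
\[
 \norm{\e^{t\caG(x)}(\id-Q_x)}_\cb\le\e^{-t}\sum_{m\ge0}\frac{t^m}{m!}\,2^{n-m}=2^n\e^{-t/2},
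\]
which is \eqref{eq:decay} with $M=2^n$ and $g=1/2$.

Now fix $1/2<r<1$ and put
\[
 \lambda=\frac{r-1/2}{r^{1-n}-1},\qquad A=\sum_{k=1}^nr^{1-k}|k\rangle\langle k|\in\caA_x .
\]
Then $(\caG(x)+\caV(\{x\}))(A)=(r-1)A$. Indeed, the diagonal entries on the left are $0$ for $k=0$, $-1/2+\lambda(r^{1-n}-1)=r-1$ for $k=1$, and $r^{2-k}-r^{1-k}$ for $k\geq2$. Different sites do not interact, so $\caS_t(A)=\e^{-(1-r)t}A$. As $A$ is not a multiple of $\one$, a bound of the form \eqref{eq:thm2} forces
\begin{equation}\label{eq:necessary}
 g'\le1-r=g-\frac{r^{1-n}-1}{2\e}\,\epsilon .
\end{equation}
For $n=5$ and $r=3/5$ one finds $\epsilon<0.081$. The choice $g'=0.41$ then satisfies the printed condition $\epsilon<g-g'$, but violates \eqref{eq:necessary}. Moreover, as $r\downarrow1/2$ the coefficient of $\epsilon$ in \eqref{eq:necessary} tends to $(M-2)/(4\e)$. So, for $M=2^n$, the factor $M$ in the condition $M\epsilon<g-g'$ cannot be replaced by any number smaller than $(M-2)/(4\e)$.

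\section{Proofs}

\subsection{Proof of the Theorem}
Throughout, we abbreviate
\[
 \gamma:=g-M\epsilon>g',\qquad\kappa:=M\epsilon/\gamma\le K-1 .
\]
Let us give each interaction term in $\Lambda\Subset\bbZ^d$ its own complex coupling constant,
\[
 \caL_\Lambda(u):=\caG_\Lambda+\sum_{\Gamma\subset\Lambda}u_\Gamma\caV(\Gamma).
\]
We call $u=(u_\Gamma)$ \emph{admissible} if $|u_\Gamma|\le\e^{|\Gamma|/l'}$ for all $\Gamma$. The physical value is $u\equiv1$. The maps $\e^{t\caL_\Lambda(u)}$ need not be positive, but they preserve $\one$ and are entire functions of $u$. The proof rests on two Lemmata. The first bounds the dynamics for all admissible $u$, and the second converts such bounds into spatial decay.

\begin{lemma}\label{lem:contraction}
Let $u$ be admissible and $A\in\caA_X$ with $X\subset\Lambda$. Put $A_t=\e^{t\caL_\Lambda(u)}(A)$ and $a=2^{|X|}\norm A$. Then, for all $t\ge0$,
\begin{gather}
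 \norm{A_t}\le a,\qquad\norm{A_t-Q_\Lambda A_t}\le Ma\,\e^{-\gamma t},\label{eq:bounds}\\
 \norm{A_t-\e^{t\caG_X}(A)}\le\int_0^\infty\sum_{\Gamma\subset\Lambda}\e^{|\Gamma|/l'}\norm{\caV(\Gamma)A_s}\,\dd s\le\kappa a .\label{eq:free}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, the maps $T_x(s):=M^{-1}\e^{gs}\e^{s\caG(x)}(\id-Q_x)$, $s\ge0$, have $\cb$-norm at most one. For $E\subset\Lambda$ and $B\in\caA_\Lambda$ define the seminorm
\[
 \delta_E(B):=\sup_{s\in[0,\infty)^E}\Bigl\lVert\prod_{x\in E}T_x(s_x)\,B\Bigr\rVert\le\norm B ,
\]
with $\delta_\emptyset(B)=\norm B$. (Taking a supremum along the orbit is the usual renorming trick of semigroup theory.) Put
\[
 N(B):=\sum_{E\subset\Lambda}\delta_E(B),\qquad D(B):=\sum_{E\subset\Lambda}|E|\,\delta_E(B).
\]
Since $\delta_E(A)=0$ unless $E\subset X$, we have $N(A)\le a$.

\emph{The product dynamics.} For $x\in E$ we have $T_x(s)\e^{h\caG(x)}=\e^{-gh}T_x(s+h)$, and for $x\notin E$ the map $\e^{h\caG(x)}$ is a contraction. Therefore
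\begin{equation}\label{eq:G}
 \delta_E\bigl(\e^{h\caG_\Lambda}B\bigr)\le\e^{-g|E|h}\,\delta_E(B),\qquad h\geq0 .
\end{equation}

\emph{The interaction.} Telescoping a product of the contractions $Q_y$, and using $\id-Q_y=MT_y(0)$, we get for every $S\subset\Lambda$
\begin{equation}\label{eq:telescope}
 \norm{B-Q_SB}\le\sum_{y\in S}\norm{(\id-Q_y)B}\le M\sum_{y\in S}\delta_{\{y\}}(B).
\end{equation}
To estimate $\delta_E(\caV(\Gamma)B)$, discard the contractions $T_x$ with $x\in E\cap\Gamma$ and commute the remaining ones through $\caV(\Gamma)$. Since $\caV(\Gamma)\one=0$, we have $\caV(\Gamma)=\caV(\Gamma)(\id-Q_\Gamma)$. So \eqref{eq:telescope}, applied to $\prod_{x\in E\setminus\Gamma}T_x(s_x)B$ with $S=\Gamma$, gives
\[
 \delta_E(\caV(\Gamma)B)\le M\norm{\caV(\Gamma)}_\cb\sum_{y\in\Gamma}\delta_{(E\setminus\Gamma)\cup\{y\}}(B).
\]
We sum over $E$, noting that each value of $E\setminus\Gamma$ occurs $2^{|\Gamma|}$ times, and then over $\Gamma$. As $2^{|\Gamma|}\e^{|\Gamma|/l'}=\e^{|\Gamma|/l}$, condition \eqref{eq:interaction} yields
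\begin{equation}\label{eq:V}
\begin{split}
 \sum_{\Gamma\subset\Lambda}\e^{|\Gamma|/l'}N(\caV(\Gamma)B)
 &\le M\sum_{y\in\Lambda}\Bigl(\sum_{\Gamma\ni y}\e^{|\Gamma|/l}\norm{\caV(\Gamma)}_\cb\Bigr)\sum_{F\ni y}\delta_F(B)\\
 &\le M\epsilon\,D(B).
\end{split}
\end{equation}

\emph{The differential inequality.} The functions $t\mapsto\delta_E(A_t)$ are locally Lipschitz. From $A_{t+h}=\e^{h\caG_\Lambda}A_t+h\sum_\Gamma u_\Gamma\caV(\Gamma)A_t+O(h^2)$ and \eqref{eq:G} we obtain, for almost every $t$,
\[
 \frac{\dd}{\dd t}\delta_E(A_t)\le-g|E|\,\delta_E(A_t)+\sum_{\Gamma\subset\Lambda}\e^{|\Gamma|/l'}\delta_E(\caV(\Gamma)A_t).
\]
Summing over $E$ and using \eqref{eq:V} gives
\begin{equation}\label{eq:main}
 \frac{\dd}{\dd t}N(A_t)\le-\gamma D(A_t).
\end{equation}
Hence $\norm{A_t}\le N(A_t)\le a$ and $\int_0^\infty D(A_s)\,\dd s\le a/\gamma$. Together with \eqref{eq:V}, the latter bound proves the second inequality in \eqref{eq:free}. The first one is Duhamel's formula, since $\e^{t\caG_\Lambda}$ is a contraction.

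If we sum over non-empty $E$ only, we get \eqref{eq:main} with $N^\circ:=\sum_{E\ne\emptyset}\delta_E$ in place of $N$. As $N^\circ\le D$, this implies $N^\circ(A_t)\le a\e^{-\gamma t}$. Now \eqref{eq:telescope} with $S=\Lambda$ completes the proof of \eqref{eq:bounds}.
\end{proof}

Call $\Gamma$ \emph{active} if $u_\Gamma\ne0$, and let $\nu(u)$ be the sum of $|\Gamma|$ over all active $\Gamma\subset\Lambda$.

\begin{lemma}\label{lem:schwarz}
Let $f$ be an entire $\caA_\Lambda$-valued function of $u=(u_\Gamma)_{\Gamma\subset\Lambda}$, and let $m\geq1$ be an integer. Suppose that $\norm{f(u)}\le b$ for admissible $u$, and that $f(u)=0$ whenever $\nu(u)<m$. Then the value of $f$ at $u\equiv1$ has norm at most $b\,\e^{-m/l'}$.
\end{lemma}

\begin{proof}
Consider a monomial $\prod_\Gamma u_\Gamma^{k_\Gamma}$ with $\sum_\Gamma k_\Gamma|\Gamma|<m$. Setting to zero all variables that do not occur in it leaves its Taylor coefficient in $f$ unchanged, but makes $f$ vanish identically. So this coefficient is zero. Consequently $\varphi(z):=z^{-m}f\bigl((z^{|\Gamma|})_\Gamma\bigr)$ is entire. On the circle $|z|=\e^{1/l'}$ its norm is at most $b\,\e^{-m/l'}$, and by the maximum principle the same bound holds at $z=1$.
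\end{proof}

The vanishing hypothesis will come from the following observation. Suppose that $X\subset\Lambda$, $Y\subset\bbZ^d$ and $\nu(u)<d(X,Y)$. The union of the active sets has fewer than $d(X,Y)$ sites, so none of its connected components meets both $X$ and $Y$. Let $Z$ consist of $X$ and of the components that meet $X$. Every active set is connected, so it is either contained in $Z$ or disjoint from $Z$. Thus
\begin{equation}\label{eq:split}
 X\subset Z,\qquad Z\cap Y=\emptyset,\qquad\e^{t\caL_\Lambda(u)}=\e^{t\caL_Z(u)}\otimes\e^{t\caL_{\Lambda\setminus Z}(u)} .
\end{equation}
We can now prove the four statements.

\medskip\noindent
(1) Let $X\subset\Lambda\subset\Lambda'\Subset\bbZ^d$. We apply Lemma~\ref{lem:schwarz} in the volume $\Lambda'$ to
\[
 f(u)=\e^{t\caL_{\Lambda'}(u)}(A)-\e^{t\caL_\Lambda(u)}(A).
\]
For admissible $u$, both terms are within $\kappa2^{|X|}\norm A$ of $\e^{t\caG_X}(A)$, by \eqref{eq:free}. If $\nu(u)<d(X,\Lambda^c)$, both terms equal $\e^{t\caL_Z(u)}(A)$, by \eqref{eq:split} with $Y=\Lambda^c$. Hence
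\begin{equation}\label{eq:volumes}
 \norm{\e^{t\caL_{\Lambda'}}(A)-\e^{t\caL_\Lambda}(A)}\le2\kappa\,\e^{-d(X,\Lambda^c)/l'}\,2^{|X|}\norm A .
\end{equation}
So the contractions $\e^{t\caL_\Lambda}$ converge as $\Lambda\nearrow\bbZ^d$, uniformly in $t$, on local observables and therefore on every element of $\caA$. The limit $\caS_t$ inherits unitality, complete positivity, the semigroup law and strong continuity. Letting $\Lambda'\nearrow\bbZ^d$ gives \eqref{eq:thm1}, and this bound determines $\caS_t$.

\medskip\noindent
(2) and (3) Take $u\equiv1$ in Lemma~\ref{lem:contraction}. The observable $Q_\Lambda A_t$ is a multiple of $\one$, so for $s\ge0$
\[
 \norm{A_{t+s}-Q_\Lambda A_t}=\norm{\e^{s\caL_\Lambda}(A_t-Q_\Lambda A_t)}\le M\e^{-\gamma t}\,2^{|X|}\norm A .
\]
Thus $A_t$ converges to a multiple $\varrho_\Lambda(A)\one$ of the identity. This defines a state $\varrho_\Lambda$, and
\begin{equation}\label{eq:relax}
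 \norm{\e^{t\caL_\Lambda}(A)-\varrho_\Lambda(A)\one}\le2M\e^{-\gamma t}\,2^{|X|}\norm A .
\end{equation}
Letting $t\to\infty$ in \eqref{eq:volumes} shows that the $\varrho_\Lambda$ converge on local observables to a state $\varrho_{\bbZ^d}$ on $\caA$, with
\begin{equation}\label{eq:states}
 |\varrho_{\bbZ^d}(A)-\varrho_\Lambda(A)|\le2\kappa\,\e^{-d(X,\Lambda^c)/l'}\,2^{|X|}\norm A .
\end{equation}
Letting $\Lambda\nearrow\bbZ^d$ in \eqref{eq:relax} gives \eqref{eq:thm2}.

By density, $\caS_t(A)\to\varrho_{\bbZ^d}(A)\one$ for every $A\in\caA$. Applying this to $\caS_s(A)$ shows that $\varrho_{\bbZ^d}$ is stationary. Any stationary state $\sigma$ satisfies $\sigma(A)=\sigma(\caS_t(A))\to\varrho_{\bbZ^d}(A)$, so there is no other. The same argument applies to $\varrho_\Lambda$.

\medskip\noindent
(4) Let $X\cup Y\subset\Lambda$. Denote the evolution under $\caL_\Lambda(u)$ by a subscript $t$, and add a superscript $0$ when $u\equiv0$. Since $(AB)^0_t=A^0_tB^0_t$, we can write
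\[
 f(u):=(AB)_t-A_tB_t=\bigl((AB)_t-(AB)^0_t\bigr)-(A_t-A^0_t)B_t-A^0_t(B_t-B^0_t).
\]
By Lemma~\ref{lem:contraction}, $\norm{f(u)}\le3\kappa2^{|X|+|Y|}\norm A\norm B$ for admissible $u$. By \eqref{eq:split}, $f(u)=0$ if $\nu(u)<d(X,Y)$. Lemma~\ref{lem:schwarz} therefore gives, at $u\equiv1$,
\[
 \norm{(AB)_t-A_tB_t}\le3\kappa\,\e^{-d(X,Y)/l'}\,2^{|X|+|Y|}\norm A\norm B .
\]
Letting $t\to\infty$ and then $\Lambda\nearrow\bbZ^d$ proves \eqref{eq:thm4}. \qed

\subsection{Proof of the Corollary}
Let $\caV_\partial(u)$ be the sum of $u_\Gamma\caV(\Gamma)$ over those $\Gamma\subset\Lambda'$ that are not contained in $\Lambda$. We apply Lemma~\ref{lem:schwarz} in the volume $\Lambda'$ to
\[
 f(u)=\int_0^t\caV_\partial(u)\,\e^{s\caL_\Lambda(u)}(A)\,\dd s .
\]
For admissible $u$ we have $\norm{f(u)}\le\kappa2^{|X|}\norm A$. This is the second inequality of \eqref{eq:free} in the volume $\Lambda'$, for the evolution in which the couplings with $\Gamma\not\subset\Lambda$ are set to zero. If $\nu(u)<d(X,\Lambda^c)$, then $\e^{s\caL_\Lambda(u)}(A)$ is supported in the set $Z\subset\Lambda$ of \eqref{eq:split}. Every active $\Gamma\not\subset\Lambda$ is disjoint from $Z$, so $f(u)=0$.

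Now take $u\equiv1$. Generators supported outside $\Lambda$ annihilate $\caA_\Lambda$, so on $\caA_\Lambda$ we have $\caL_{\Lambda,\Lambda'}=\caL_\Lambda+\caV_\partial$. Since $\sigma\circ\caL_{\Lambda,\Lambda'}=0$, it follows that $\sigma(f)=\sigma(A)-\sigma(\e^{t\caL_\Lambda}(A))$. Lemma~\ref{lem:schwarz} and the limit $t\to\infty$ give
\[
 |\sigma(A)-\varrho_\Lambda(A)|\le\kappa\,\e^{-d(X,\Lambda^c)/l'}\,2^{|X|}\norm A .
\]
Adding \eqref{eq:states} finishes the proof. \qed

\end{document}
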